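\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vt}{\vartheta}
\newcommand{\sG}{\mathsf G}
\newcommand{\sX}{\mathsf X}
\newcommand{\sN}{\mathsf N}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
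\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{setting}{Setting}
\newtheorem*{notation}{Notation}
\newtheorem{obs}[subsubsection]{Remark}

\title{Anosov groups with anomalous orbital growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the orbital counting theorem for Borel-Anosov groups does not extend to general Anosov groups. For all integers $6\leq r\leq d/2$ we construct a free Zariski-dense Anosov subgroup of $\SL_d(\R)$ whose orbits have, up to multiplicative constants, $t^{2-r/2}e^{\delta t}$ points in the ball of radius $t$ of the symmetric space. Its Poincar\'e series converges at the critical exponent if $r\geq7$, and its growth indicator is not strictly concave. For $d\geq14$ there are projective-Anosov examples. The polynomial factor comes from the mixing rate of a directional flow, viewed as a skew-product.
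\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sG$ be a non-compact simple Lie group, $\sX$ its Riemannian symmetric space and $o\in\sX$. The \emph{orbital counting problem} for a discrete subgroup $\G\subset\sG$ asks for the asymptotic behavior of
$$\sN_\G(t)=\#\{\g\in\G:d_\sX(o,\g o)\leq t\}.$$
The exponential rate $\delta$ of this function is the \emph{critical exponent} of $\G$. If $\sG$ has rank one and $\G$ is non-elementary and convex co-compact, then $e^{-\delta t}\sN_\G(t)$ converges to a positive constant, see Roblin \cite{Roblin}.

In higher rank, the role of convex co-compact groups is played by the Anosov groups of Labourie \cite{Labourie} and Guichard-Wienhard \cite{GW}. Let $a:\sG\to\fa^+$ be the Cartan projection, so that $d_\sX(o,go)=|a(g)|$, and let $\Delta$ be the set of simple roots. By Kapovich-Leeb-Porti \cite{KLP} and Bochi-Potrie-Sambarino \cite{BPS}, the following may be taken as their definition.

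\begin{defi}
Let $\vt\subset\Delta$ be non-empty. A finitely generated subgroup $\G\subset\sG$ is \emph{$\vt$-Anosov} if there are $c,C>0$ such that $\alpha(a(\g))\geq c|\g|-C$ for all $\alpha\in\vt$ and $\g\in\G$, where $|\g|$ is the word length. It is \emph{Borel-Anosov} if $\vt=\Delta$.
\end{defi}

For Zariski-dense Borel-Anosov groups the rank one statement persists: one has $\sN_\G(t)\sim ce^{\delta t}$. This was proved by Quint \cite{QuintSchottky} for Schottky groups and by Sambarino \cite{orbital} for fundamental groups of closed negatively curved manifolds. For the general case see Edwards-Lee-Oh \cite{ELO} and Chow-Sarkar \cite{CS}.

When $\vt\neq\Delta$, the available counting results concern the projection $a_\vt$ of $a$ to the center of the Levi subalgebra of $\vt$. See for example Sambarino \cite{quantitative}, Dey-Kapovich \cite{DK} and the recent work of Edwards-Lee-Oh \cite{ELO2}. Kim-Zimmer \cite{KZ} have developed a Patterson-Sullivan theory for these groups on the full flag space. However, $a_\vt$ does not determine the Riemannian distance, and as far as we know the following case of the orbital counting problem has remained open.

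\begin{question}
Let $\G\subset\sG$ be Zariski-dense and $\vt$-Anosov. Does $e^{-\delta t}\sN_\G(t)$ converge to a positive constant? Does at least the Poincar\'e series $\sum_{\g}e^{-\delta d_\sX(o,\g o)}$ diverge?
\end{question}

We answer both questions in the negative. Write $\alpha_1,\dots,\alpha_{d-1}$ for the simple roots of $\SL_d(\R)$. Given $r\leq q:=\lfloor d/2\rfloor$, let
$$\vt_r=\Delta-\{\alpha_j,\alpha_{d-j}:q-r<j<q\}.$$

\begin{thmA}\label{A}
Let $6\leq r\leq d/2$ and let $\sG$ be $\SL_d(\R)$ or, if $d$ is even, $\Sp_d(\R)$. There exist a free Zariski-dense subgroup $\G\subset\sG$, which is $\vt_r$-Anosov in $\SL_d(\R)$, and $C>1$ such that for all large $t$
$$C^{-1}\,t^{2-r/2}e^{\delta t}\leq\sN_\G(t)\leq C\,t^{2-r/2}e^{\delta t}.$$
In particular $e^{-\delta t}\sN_\G(t)\to0$. The Poincar\'e series of $\G$ diverges at $\delta$ if $r=6$ and converges at $\delta$ if $r\geq7$.
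\end{thmA}

If $r<q$ then $\alpha_1\in\vt_r$, that is, $\G$ is projective-Anosov. Thus $\SL_d(\R)$ contains Zariski-dense projective-Anosov subgroups without purely exponential growth for every $d\geq14$, and such subgroups of convergence type for every $d\geq16$. With $r=6$, the Anosov condition holds for all but ten simple roots, however large $d$ is.

The anomaly is also visible on Quint's \emph{growth indicator} $\psi_\G$ \cite{Quint}. For a unit vector $u$, the number $\psi_\G(u)$ is the infimum, over the open cones containing $u$, of the exponential growth rate of the elements of $\G$ whose Cartan projection lies in the cone. It is extended by homogeneity.

\begin{thmA}\label{B}
The growth indicator of the group in Theorem \ref{A} is linear on a two-dimensional cone. This cone lies in the interior of the limit cone, and its relative interior contains the direction of maximal growth.
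\end{thmA}

For Borel-Anosov groups $\psi_\G$ is strictly concave between non-collinear vectors \cite{QuintSchottky,exponential,report}. Kim-Oh-Zimmer \cite{KOZ} have recently proved the same for the growth indicator of $a_\vt$, for all Zariski-dense relatively $\vt$-Anosov groups. By Theorem \ref{B}, one cannot replace $a_\vt$ by $a$ in that statement.

We only determine the order of magnitude of $\sN_\G$, and our method says nothing about $\SL_d(\R)$ for $4\leq d\leq11$.

\subsection{General strategy for Theorem \ref{A}}
Our starting point is the idea behind the ergodic dichotomy of Sambarino \cite{report}. A directional flow of an Anosov group is a skew-product, with fiber a vector space $V$, over a compact hyperbolic system. The mass carried at time $T$ by a tube around the direction therefore decays as $T^{-\dim V/2}$. In \cite{report}, as in Burger-Landesberg-Lee-Oh \cite{BLLO}, what matters is whether this quantity is integrable. We use it instead as a source of \emph{polynomial tails} inside a group with no cusps.

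We take a Schottky group $H\subset\SL_2(\R)^q\subset\SL_d(\R)$ growing in a direction $w$ with $r$ equal coordinates. The Cartan projection of $\SL_d(\R)$ sorts these coordinates. A regular linear form $\varphi$ on $\fa$ is thus only piecewise linear in them, and the weight $e^{-\varphi(a(h))}$ confines them to a tube of codimension $r-1$. At the critical normalization of $\varphi$, the elements of $H$ of size $T$ have total weight of order $T^{-(r-1)/2}$. This distribution has a finite mean exactly when $r\geq6$.

We then let $\G$ be the free product of $H$ with a free group. For the weight $e^{-\varphi(a(\g))}$, the Cartan projection of a long word behaves as a random walk with a drift $v$ and with heavy tails in the direction $w$. We adjust the new generators so that the vector dual to $\varphi$ lies \emph{strictly between} $v$ and $w$. Most orbit points in a large ball then lie in a direction that the walk reaches only by one macroscopic jump inside $H$. Such a jump costs $t^{-(r-1)/2}$, it can be placed in about $t$ positions, and the curvature of the sphere leaves a margin $\sqrt t$ for the number of other steps. The product of these factors is $t^{2-r/2}$.

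Several ingredients have well-known ancestors. Free products with a convergent factor were used by Dal'bo-Otal-Peign\'e \cite{DOP} to build exotic groups in variable negative curvature, and Vidotto \cite{Vidotto} studied their orbital functions. In those examples the factor is a cusp with a modified metric and its critical exponent is that of the whole group. Here the exponent of $H$ is strictly smaller than $\delta$ (Remark \ref{gap}). The threshold $\dim V\geq5$ also appears in Cartwright's random walks on free products \cite{Cartwright}. The ping-pong estimates are in the style of Benoist \cite{Benoist1}, and the truncation in \S\,\ref{nolong} is that of Fuk-Nagaev \cite{FN}.

\subsection{Plan of the paper}
Section \ref{shifts} collects the facts we need on Gibbs measures, skew-products and products of matrices. The subgroup $H$ is studied in \S\,\ref{wall} and $\G$ is constructed in \S\,\ref{product}. Theorems \ref{A} and \ref{B} are proved in \S\,\ref{counting}. Appendix \ref{app} contains a standard Fourier estimate.

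\section{Skew-products over Markov shifts}\label{shifts}

We write $A\lesssim B$ if $A\leq CB$ for some constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Gibbs measures}
Let $(\Sigma,\sigma)$ be a one-sided Markov shift on a finite or countable alphabet. We assume it is \emph{finitely primitive}: there is a finite set of words of equal length such that any two symbols can be joined through one of them. The cylinder of an admissible word $\g$ is denoted by $[\g]$, and $S_nf=\sum_{i<n}f\circ\sigma^i$.

A function $f$ on $\Sigma$ is \emph{H\"older}, with ratio $\lambda<1$, if $|f(\omega)-f(\omega')|\lesssim\lambda^n$ whenever $\omega$ and $\omega'$ share their first $n\geq1$ symbols. It need not be bounded.

\begin{thm}[{See \cite[Chapter 2]{MU}, \cite{Sarig} and \cite{AD}}]\label{gibbs}
Let $\chi:\Sigma\to\R$ be H\"older with $\sum_b\sup_{[b]}e^\chi<\infty$, where $b$ runs over the alphabet, and let
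$$P=\lim_{n}\frac1n\log\sum_{\g\text{ of length }n}\ \sup_{[\g]}e^{S_n\chi}$$
be its pressure. On the space of bounded H\"older functions, the operator $\mathcal Lf(\omega)=\sum_{\sigma\omega'=\omega}e^{\chi(\omega')}f(\omega')$ has $e^P$ as a simple eigenvalue, and the rest of its spectrum lies in a smaller disc. The eigenfunction $\varrho=\lim e^{-nP}\mathcal L^n1$ is bounded away from zero, and the dual eigenvector is a probability measure $\hat m$. The measure $m=\varrho\,\hat m$ is $\sigma$-invariant. There is $\lambda_0<1$ such that, for every admissible word $\g$ of length $n$, every $\omega\in[\g]$ and every Borel set $E$,
\begin{gather}
m[\g]\asymp e^{S_n\chi(\omega)-nP},\label{G}\\
\big|m([\g]\cap\sigma^{-n-l}E)-m[\g]m(E)\big|\lesssim\lambda_0^l\,m[\g]m(E).\label{psi}
\end{gather}
\end{thm}

We call $m$ the \emph{Gibbs measure} of $\chi$ and record two classical consequences. Let $f$ be H\"older with values in a Euclidean space, and let $\bar f=\int fdm$.

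Assume first that $f\in L^2(m)$. Approximating $f$ uniformly by functions of finitely many symbols and applying \eqref{psi}, one sees that its correlations decay exponentially. Hence
\begin{equation}\label{variance}
\int|S_nf-n\bar f|^2dm\lesssim n.
\end{equation}

Assume now that $f$ is bounded. Perturbation of the leading eigenvalue of $\mathcal L$ (see Parry-Pollicott \cite[Chapter 4]{PP}) gives a holomorphic function $\Lambda$, defined for small complex vectors $z$, such that
\begin{equation}\label{laplace}
\Big|\int e^{\ip{z}{S_nf}}dm\Big|\lesssim e^{n\operatorname{Re}\Lambda(z)},\qquad\Lambda(0)=0,\qquad\nabla\Lambda(0)=\bar f.
\end{equation}
If the alphabet is finite, the Hessian of $\Lambda$ at $0$ is positive definite unless $\ip yf$ is cohomologous to a constant for some $y\neq0$. By \eqref{laplace} and Markov's inequality, for every $\eps>0$ there is $c>0$ such that
\begin{equation}\label{LD}
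m\{|S_nf-n\bar f|\geq\eps T\}\lesssim e^{-cT}\qquad\text{for all }n\leq2T.
\end{equation}

\subsection{Local estimates}
In this subsection the alphabet is finite. The \emph{periods} of a function $f$ are the sums $S_nf(\omega)$ with $\sigma^n\omega=\omega$.

Let $\tau:\Sigma\to\R_{>0}$ and $K:\Sigma\to V$ be H\"older, where $V$ is a Euclidean space. Assume that $-\tau$ has pressure zero and let $\nu$ be its Gibbs measure. Pass to the two-sided shift $\hat\Sigma$ and consider the quotient of $\hat\Sigma\times\R\times V$ by
$$(\omega,t,y)\mapsto\big(\sigma\omega,t-\tau(\omega),y-K(\omega)\big).$$
It carries the measure $\Omega$ induced by $\nu\otimes\mathrm{Leb}$ and the flow $\Phi$ given by translation on $\R$. This is the skew-product that models directional flows in \cite{report}.

\begin{thm}[{Sambarino \cite{orbital}, \cite[\S\,2.5 and Appendix B]{report}}]\label{mixing}
Assume that the periods of $(\tau,K)$ generate a dense subgroup of $\R\times V$ and that $\int Kd\nu=0$. Then there is $c>0$ such that, for all compactly supported continuous functions $f_1$ and $f_2$,
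$$T^{\dim V/2}\,\Omega(f_1\cdot f_2\circ\Phi_T)\longrightarrow c\,\Omega(f_1)\Omega(f_2)\qquad\text{as }T\to\infty.$$
\end{thm}

Take $f_1=f_2\geq0$ supported in the image of $\{0\leq t<\tau(\omega),\,|y|\leq1\}$. Unfolding the correlation gives, for large $T$,
\begin{equation}\label{tube}
\sum_n\nu\big\{|S_n\tau-T|\leq\max\tau,\ |S_nK|\leq2\big\}\gtrsim T^{-\dim V/2}.
\end{equation}
We also need an upper bound that is uniform in the target. It is standard, and its proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{gauss}
Let $\nu$ be a Gibbs measure and let $F:\Sigma\to\R^q$ be a H\"older function whose periods generate a dense subgroup. Then there is $c>0$ such that, for all $n\geq1$ and $x\in\R^q$,
$$\nu\{|S_nF-x|\leq1\}\lesssim n^{-q/2}e^{-c|x-n\bar F|^2/n}.$$
\end{lemma}

\subsection{Products of operators close to rank one}
We represent lines in a Euclidean space by unit vectors and use the distance $|z\wedge z'|$. Let $0<\eta\leq1$ and $0<\eps\leq\eta^2/100$. An \emph{$(\eta,\eps)$-chain} is a sequence of invertible operators $M_n$ and vectors $x_n,y_n$, for $n\geq0$, with
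$$\|M_n-x_ny_n^{\mathsf t}\|\leq\eps,\qquad|x_n|=1,\qquad|y_n|\leq1,\qquad|\ip{y_n}{x_{n+1}}|\geq\eta.$$
Let $V_n$ be the set of lines $z$ with $|\ip{y_n}z|\geq3\eta/4$.

\begin{lemma}\label{chain}
For an $(\eta,\eps)$-chain the following hold.
\begin{enumerate}[label=\textup{\roman*)}]
\item If $z\in V_n$ then $\eta/2\leq|\ip{y_n}z|-\eps\leq|M_nz|\leq2$. The line $M_nz$ is within $2\eps/\eta$ of $x_n$, and it belongs to $V_{n-1}$ if $n\geq1$.
\item The action of $M_n$ on $V_n$ is $\frac12$-Lipschitz. The function $z\mapsto\log|M_0\cdots M_nz|$ is $(12/\eta)$-Lipschitz on $V_n$.
\item One has $\|M_0\cdots M_n\|\leq C_\eta|M_0\cdots M_nz|$ for all $z\in V_n$, where $C_\eta$ only depends on $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from $|M_nz-\ip{y_n}zx_n|\leq\eps$ and $2\eps/\eta\leq\eta/50$.

The two largest singular values of $M_n$ are at most $2$ and $\eps$. Its Lipschitz constant on $V_n$ is thus at most $2\eps/(\eta/2)^2\leq1/2$. By i), $\log|M_nz|$ is $(6/\eta)$-Lipschitz on $V_n$, and summing a geometric series gives ii).

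By ii), the values of $|M_0\cdots M_nz|$ on $V_n$ agree up to a factor that only depends on $\eta$. Since $V_n$ contains the line through $x_{n+1}+\eta e/8$ for every vector $e$ with $|e|\leq1$, item iii) follows by linearity.
\end{proof}

In particular the line $z=\lim M_0\cdots M_{n-1}x_n$ exists. Suppose that each symbol $b$ of a Markov shift is given a triple $(M_b,x_b,y_b)$, in such a way that all admissible sequences are $(\eta,\eps)$-chains. Then $z(\omega)=M_{\omega_0}z(\sigma\omega)$, and the function
\begin{equation}\label{cocycle}
\omega\mapsto\log|M_{\omega_0}z(\sigma\omega)|
\end{equation}
is H\"older with ratio $1/2$. Its Birkhoff sums differ from $\log\|M_{\omega_0}\cdots M_{\omega_{n-1}}\|$ by at most $\log C_\eta$.

\section{A Schottky group along a wall}\label{wall}

\subsection{Linear algebra}
Fix $d$, $q=\lfloor d/2\rfloor$ and $r$ as in Theorem \ref{A}, and let
$$p=q-r\geq0,\qquad k=r-1\geq5.$$
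Equip $\fa=\{x\in\R^d:\sum x_i=0\}$ with the inner product $\frac12\sum x_iy_i$. We identify $\fa$ with its dual and write $\varphi(x)$ for $\ip\varphi x$. The Cartan projection $a(g)$ lists the logarithms of the singular values of $g$ in decreasing order. Thus
$$\log\|{\textstyle\bigwedge^j}g\|=\varpi_j(a(g)),\qquad\text{where }\varpi_j(x)=x_1+\dots+x_j.$$
Theorem \ref{A} does not depend on the scaling of the metric or on the base point, so we may assume that $d_\sX(o,go)=|a(g)|$.

The opposition involution $\ii$ satisfies $a(g^{-1})=\ii a(g)$. Its fixed space $\fa_0$ is isometric to $\R^q$ through the first $q$ coordinates, and we identify the two spaces. A vector of $\fa_0$ is \emph{regular} if $x_1>\dots>x_q>0$. Fix a regular unit vector $\xi\in\fa_0$ and $\beta\in(0,1/4)$ such that all vectors of $\fa_0$ at distance at most $2\beta$ from $\xi$ are regular.

Write $\R^d=\R^2\otimes\R^q$, adding an orthogonal line if $d$ is odd. The group $\Sp_{2q}(\R)$ of the form $\det\otimes\ip\cdot\cdot$ acts trivially on this line and contains the block-diagonal group $\SL_2(\R)^q$. Let $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=e_{\theta+\pi/2}$. For a positive definite symmetric $q\times q$ matrix $A$, define
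$$D(\theta,\theta';A)=e_\theta(e_{\theta'}^\perp)^{\mathsf t}\otimes A-e_\theta^\perp e_{\theta'}^{\mathsf t}\otimes A^{-1}.$$
This is the matrix $\diag(A,A^{-1})$ multiplied on both sides by rotations of $\R^2$, so it is symplectic. Its inverse on $\R^2\otimes\R^q$ is $-D(\theta',\theta;A)$. When $A$ is a positive number, the same formula defines an element of $\SL_2(\R)$.

\begin{notation}
The construction has two parameters. We first choose $L$ large, and then $N$ large depending on $L$. In \S\,\ref{wall} and \S\,\ref{product}, the constants $c,C$ and those implicit in $O(\cdot)$ depend on neither parameter, unless a subscript says otherwise. The constants in $\lesssim$ and $\asymp$ may depend on both.
\end{notation}

\subsection{The group $H$}
Let $H$ be the free group on $\mathsf h_1,\dots,\mathsf h_r$. For $1\leq l\leq q$, define $\rho_l:H\to\SL_2(\R)$ by
$$\rho_l(\mathsf h_i)=D\Big(\frac{i\pi}r,\frac{i\pi}r+\frac\pi{4r};e^{Lt_{l,i}}\Big),\qquad
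t_{l,i}=\begin{cases}p+3-l&\text{if }l\leq p,\\2&\text{if }l=p+i,\\1&\text{otherwise.}\end{cases}$$
We map $H$ to $\SL_2(\R)^q\subset\sG$ by $(\rho_1,\dots,\rho_q)$ and let
$$\kappa(h)=\big(\log\|\rho_1(h)\|,\dots,\log\|\rho_q(h)\|\big).$$
The vector $a(h)\in\fa_0$ is the decreasing rearrangement of $\kappa(h)$. Let $\Sigma_H$ be the shift of infinite reduced words in the $\mathsf h_i^{\pm1}$, and let $J=[\frac\pi{2r},\frac{3\pi}{4r}]$.

\begin{lemma}\label{H}
For $L$ large the following hold.
\begin{enumerate}[label=\textup{\roman*)}]
\item There is a H\"older function $F:\Sigma_H\to\R^q$ with $F_l=Lt_{l,i}+O(1)$ on $[\mathsf h_i^{\pm1}]$, and with $S_nF=\kappa(h)+O(1)$ on $[h]$ when $|h|=n$.
\item The vectors $a(h)$ and $\kappa(h)$ differ by a permutation of the last $r$ coordinates, and $\alpha(a(h))\geq|h|$ for all $\alpha\in\vt_r$.
\item If $h\neq1$ and $\theta,\theta'\in J$, the $q$ numbers $\ip{e_{\theta'}^\perp}{\rho_l(h)e_\theta}$ have the same sign. The $l$-th one has modulus at least $c\|\rho_l(h)\|$.
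\item The periods of $F$ generate a dense subgroup of $\R^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\pi$, the $2r$ angles in the definition of $\rho_l$ are at distance at least $\pi/4r$ from each other and from $J$. Divide each generator by its norm. Reduced words then give $(\sin(\pi/4r),e^{-2L})$-chains, and i) follows from \eqref{cocycle}. Summing i) along $h$ gives ii).

For iii), apply Lemma \ref{chain} to the word $h$ followed by the vector $e_\theta$. The vector $\rho_l(h)e_\theta$ has norm at least $c\|\rho_l(h)\|$, and its direction is close to one of the $2r$ angles. This gives the lower bound. The bound remains valid if the exponents $Lt_{l,1},\dots,Lt_{l,r}$ are replaced by any point of the connected set $[L,\infty)^r$. Hence the sign does not depend on the exponents, and so it does not depend on $l$.

Each $\rho_l$ is Zariski-dense in $\SL_2(\R)$. By i), for $l\neq l'$ some generator has different spectral radii under $\rho_l$ and $\rho_{l'}$. These representations are therefore not related by an automorphism of $\mathsf{PGL}_2$, and Goursat's lemma shows that $H$ is Zariski-dense in $\SL_2(\R)^q$. The periods of $F$ are the Jordan projections of $H$ in this product. By Benoist \cite{Benoist2}, the Jordan projections of a Zariski-dense subgroup of a real semi-simple group generate a dense subgroup of the Cartan subspace. This proves iv).
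\end{proof}

\subsection{The weight of a shell}
Let $V\subset\R^q$ be the $k$-dimensional space of vectors whose first $p$ coordinates vanish and whose last $r$ coordinates add up to zero. Let $\Pi$ be the orthogonal projection on $V$. The vector $\xi_0=\xi-\Pi\xi$ is obtained from $\xi$ by averaging its last $r$ coordinates.

One has $\ip{\xi_0}F\geq cL$. Hence there is a unique $s>0$ such that $-s\ip{\xi_0}F$ has pressure zero, and
\begin{equation}\label{ssmall}
s\leq C/L.
\end{equation}
Let $\varphi=s\xi$ and $\varphi_0=s\xi_0$, and let $\nu$ be the Gibbs measure of $-\varphi_0(F)$. Let $w$ be the unit vector in the direction of $\bar F=\int Fd\nu$. We denote by $x^\perp$ the component of $x\in\fa$ orthogonal to $w$.

Conjugation by the rotation of angle $\pi/r$ shows that the substitution $\mathsf h_i\mapsto\mathsf h_{i+1}$, with indices modulo $r$, fixes the first $p$ coordinates of $F$ and cyclically permutes the others. It therefore preserves $\nu$, and we obtain
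\begin{equation}\label{centered}
\Pi w=0.
\end{equation}

By Lemma \ref{H} ii), one has
\begin{equation}\label{fold}
\varphi(a(h))=\varphi_0(\kappa(h))+Q\big(\Pi\kappa(h)\big),\qquad Q(y)=\frac sr\sum_{p<i<j\leq q}(\xi_i-\xi_j)(y_i^*-y_j^*),
\end{equation}
where $y^*$ is $y$ with its last $r$ coordinates sorted in decreasing order. The function $Q$ is Lipschitz and, since $\xi$ is regular, $Q(y)\asymp|y|$ on $V$. This term produces the tube.

\begin{prop}\label{tail}
There is $C_1=C_1(L)$ such that the shells $H_T=\{h\in H:|\varphi(a(h))-T|\leq C_1\}$ satisfy, for large $T$,
$$T^{-k/2}\lesssim\sum_{h\in H_T}e^{-\varphi(a(h))}\leq\sum_{h\in H_T}e^{-\varphi(a(h))}\Big(1+\frac{|a(h)^\perp|^2}T\Big)\lesssim T^{-k/2}.$$
\end{prop}

\begin{proof}
By \eqref{G} one has $\nu[h]\asymp e^{-\varphi_0(\kappa(h))}$. The map $(\varphi_0,\Pi):\R^q\to\R\times V$ is onto. By Lemma \ref{H} iv) and \eqref{centered}, Theorem \ref{mixing} thus applies to $\tau=\varphi_0(F)$ and $K=\Pi F$. The lower bound follows from \eqref{tube} and \eqref{fold}.

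For the upper bound, let $x\in\R^q$ be such that $T'=\varphi_0(x)$ is large. If $|\kappa(h)-x|\leq1$ then $|h|\asymp T'$. Summing Lemma \ref{gauss} over $n\asymp T'$ gives
\begin{equation}\label{cell}
\sum_{|\kappa(h)-x|\leq1}e^{-\varphi_0(\kappa(h))}\lesssim (T')^{-(q-1)/2}\exp\big(-c_L|x^\perp|^2/T'\big).
\end{equation}
Permutations of the last $r$ coordinates fix $w$, so $|a(h)^\perp|=|\kappa(h)^\perp|$.

Fix $y\in V$ with $Q(y)\leq T/2$, and consider the elements $h\in H_T$ with $|\Pi\kappa(h)-y|\leq1$. They satisfy $\varphi_0(\kappa(h))=T-Q(y)+O_L(1)\asymp T$. The vectors $\kappa(h)$ thus lie at bounded distance from a translate of the $p$-dimensional space $\ker\varphi_0\cap\ker\Pi$. The map $x\mapsto x^\perp$ is injective on this space. We cover its translate by unit balls and sum \eqref{cell}. The Gaussian absorbs the factor $1+|x^\perp|^2/T$, and so these elements contribute
$$\lesssim e^{-Q(y)}\,T^{-(q-1)/2}\,T^{p/2}=e^{-Q(y)}\,T^{-k/2}.$$
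This is summable as $y$ ranges over a net in $V$.

Finally, $|h|\lesssim T$ on $H_T$, and $\sum_{|h|=n}e^{-\varphi_0(\kappa(h))}\asymp1$ for every $n$. The elements with $Q(\Pi\kappa(h))>T/2$ therefore contribute $\lesssim T^2e^{-T/2}$.
\end{proof}

Since $\varphi(x)\asymp|x|$ on $\fa^+$ and $k\geq5$, summing over the shells gives the following. This is the only place where the assumption $r\geq6$ is used.

\begin{cor}\label{moments}
One has $\sum_{h\in H}e^{-\varphi(a(h))}\big(1+|a(h)|^{5/4}+|a(h)^\perp|^2\big)<\infty$.
\end{cor}

\section{The free product}\label{product}

\subsection{The new generators}
Let $\ell_0=\xi-\beta w$, and let $\cB\subset\fa_0$ be the closed ball of radius $\beta$ about $\ell_0$. Every $\ell\in\cB$ satisfies $\ip\xi\ell\geq1/2$ and $\alpha_j(\ell)\geq c$ for all $j$. Given an integer $N\geq2d$, define $R$ by
\begin{equation}\label{R}
\log N=sR\ip\xi{\ell_0},\qquad\text{so that}\qquad\log N\leq2sR.
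\end{equation}

Fix an orthogonal $q\times q$ matrix $B$, only depending on $q$, none of whose minors vanishes. Let $\theta_1,\dots,\theta_{2N}$ be equally spaced points of $J$, including its endpoints. For $\ell\in\cB$ and $1\leq i\leq N$, let
$$g_i=c_i\,D\big(\theta_{2i-1},\theta_{2i};A_\ell\big),\qquad A_\ell=B\diag(e^{R\ell_1},\dots,e^{R\ell_q})B^{-1}.$$
The elements $c_i\in\sG$ do not depend on $\ell$, and they satisfy $\|c_i-\id\|\leq e^{-R}$. Let $\G_\ell\subset\sG$ be the group generated by $H$ and $g_1,\dots,g_N$.

\begin{lemma}\label{dense}
The $c_i$ can be chosen so that $\G_\ell$ is Zariski-dense in $\sG$ for every $\ell\in\cB$.
\end{lemma}

\begin{proof}
Let $Z\subset\sG^2$ be the set of pairs whose adjoint images do not generate the algebra $\mathrm{End}(\mathfrak g)$. It is an algebraic subset. It is proper because $\mathfrak g$ is absolutely simple and $\sG$ has Zariski-dense subgroups with two generators. An infinite subgroup containing a pair outside $Z$ is Zariski-dense, since the Lie algebra of its Zariski closure is a non-zero invariant subspace of $\mathfrak g$.

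The matrices $A_\ell$ belong to a semi-algebraic family of dimension $q$. Consider the set of $(c_1,\dots,c_N,A)$, with $A$ in this family, such that the $d$ pairs $(g_1,g_2),\dots,(g_{2d-1},g_{2d})$ all lie in $Z$. It is semi-algebraic of dimension at most $N\dim\sG-d+q<N\dim\sG$. Its projection to $\sG^N$ thus has empty interior.
\end{proof}

We fix such a choice.

\subsection{A potential for the full Cartan projection}
We call the elements $g_i^{\pm1}$ \emph{letters}. A \emph{block} is a pair $b=(g,h)$, where $g$ is a letter and $h\in H$, and it stands for the product $gh$. The block $(g',h')$ may follow $(g,h)$ unless $h=1$ and $g'=g^{-1}$. This defines a Markov shift $\Sigma$, which does not depend on $\ell$. It is finitely primitive, since any two blocks can be joined through a block of the form $(g,\mathsf h_1)$.

Let $\cW_n$ be the set of admissible words with $n$ blocks and let $\cW=\bigcup_{n\geq1}\cW_n$. These are the reduced words in the $\mathsf h_i$ and the $g_i$ that begin with a letter.

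\begin{prop}\label{potential}
If $L$ is large and $N$ is large depending on $L$, then for every $\ell\in\cB$ there is a H\"older function $f=f_\ell:\Sigma\to\fa$ with the following properties.
\begin{enumerate}[label=\textup{\roman*)}]
\item On the cylinder $[(g,h)]$ one has $f=R\ell+a(h)+O(\log N)$. The error is $O(1)$ if $h\neq1$.
\item If $\omega$ and $\omega'$ share their first $n$ blocks and the letter of the next block, then $|S_nf(\omega)-S_nf(\omega')|\leq C$.
\item If $\g\in\cW_n$, then $S_nf=a(\g)+O_N(1)$ on $[\g]$.
\item As $\ell'\to\ell$, the difference $f_{\ell'}-f_\ell$ tends to zero in the space of bounded H\"older functions with ratio $3/4$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $\varpi_j(f)$ for each $j$, beginning with $j\leq q$. Let $b_1,\dots,b_q$ be the columns of $B$. Attach the angles $(\theta,\theta')=(\theta_{2i-1},\theta_{2i})$ to the letter $g_i$, and the reversed pair to $g_i^{-1}$. For a letter $g$ with angles $(\theta,\theta')$, let
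$$x_g=\bigwedge_{i\leq j}(e_\theta\otimes b_i),\qquad y_g=\pm\bigwedge_{i\leq j}(e_{\theta'}^\perp\otimes b_i).$$
With the appropriate sign, one has
\begin{equation}\label{rankone}
\big\|e^{-R\varpi_j(\ell)}{\textstyle\bigwedge^j}g-x_gy_g^{\mathsf t}\big\|\leq\eps:=Ce^{-cR}.
\end{equation}

Let $g'$ be a letter that may follow $(g,h)$, and let $\theta''$ be its first angle. Write $\mu_l=\ip{e_{\theta'}^\perp}{\rho_l(h)e_{\theta''}}$. Let $B_j$ be the matrix formed by the first $j$ columns of $B$, and let $B_{I,j}$ be its submatrix with rows in $I$. The Cauchy-Binet formula gives
$$\pm\ip{y_g}{({\textstyle\bigwedge^j}h)x_{g'}}=\det\big(B_j^{\mathsf t}\diag(\mu_1,\dots,\mu_q)B_j\big)=\sum_{|I|=j}(\det B_{I,j})^2\prod_{l\in I}\mu_l.$$
If $h\neq1$, then by Lemma \ref{H} iii) all terms of this sum have the same sign. Hence
\begin{equation}\label{transverse}
|\ip{y_g}{({\textstyle\bigwedge^j}h)x_{g'}}|\geq c\max_{|I|=j}\prod_{l\in I}\|\rho_l(h)\|=c\,\|{\textstyle\bigwedge^j}h\|.
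\end{equation}
Observe that this holds even if $h$ has no gap at $\alpha_j$. If $h=1$ then $\theta''\neq\theta'$, and the modulus of the sum is $|\sin(\theta''-\theta')|^j$. This is at least $\eta:=cN^{-q}$, if $c$ is small enough.

For $j>q$, the Hodge star and the symplectic form give an isometry between $\bigwedge^{d-j}\R^d$ and $\bigwedge^j\R^d$ that commutes with $\Sp_{2q}(\R)$. We use it to transport $x_g$ and $y_g$. The factors $c_i$ only contribute $O(e^{-R})$ to \eqref{rankone}, so the same estimates hold.

By \eqref{R} one has $\eps/\eta^2\leq Ce^{-cR+4qsR}$. By \eqref{ssmall}, this is less than $1/100$ if $L$, and then $N$, are large. For a block $b=(g,h)$, let
$$M_b=\frac{\bigwedge^j(gh)}{e^{R\varpi_j(\ell)}\|\bigwedge^jh\|},\qquad x_b=x_g,\qquad y_b=\frac{(\bigwedge^jh)^{\mathsf t}y_g}{\|\bigwedge^jh\|}.$$
Admissible sequences are then $(\eta,\eps)$-chains. With the notation of \eqref{cocycle}, we define on $[b]$
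$$\varpi_j(f(\omega))=\varpi_j\big(R\ell+a(h)\big)+\log|M_bz(\sigma\omega)|.$$

Items i) and iii) follow from Lemma \ref{chain}. When $h\neq1$, we also use \eqref{transverse} and the fact that $z(\sigma\omega)$ is within $2\eps/\eta$ of $x_{g'}$. In the situation of ii), the lines $z(\sigma^n\omega)$ and $z(\sigma^n\omega')$ are at distance at most $4\eps/\eta$. The two Birkhoff sums of $\varpi_j(f)$ thus differ by at most $48\eps/\eta^2\leq1$.

Finally, $M_b$ is continuous in $\ell$ uniformly in $b$, while $x_b$ and $y_b$ do not depend on $\ell$. By the contraction in Lemma \ref{chain} ii), $f_{\ell'}\to f_\ell$ uniformly. The H\"older constants for the ratio $1/2$ are bounded independently of $\ell$, and iv) follows by interpolation.
\end{proof}

\begin{cor}\label{anosov}
If $L$, and then $N$, are large, the group $\G_\ell$ is freely generated by the $\mathsf h_i$ and the $g_i$, and it is $\vt_r$-Anosov. Moreover $\varphi(f)\geq1$.
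\end{cor}

\begin{proof}
Let $\alpha\in\vt_r$. By Proposition \ref{potential} i), Lemma \ref{H} ii) and \eqref{R}, on the cylinder $[(g,h)]$ one has
$$\alpha(f)\geq(c-Cs)R+|h|\geq1+|h|,\qquad\varphi(f)\geq sR\big(\tfrac12-Cs\big)\geq1.$$
By Proposition \ref{potential} iii), $\alpha(a(\g))\geq|\g|-C_N$ for all $\g\in\cW$. Any reduced word $\g$ has $g_1\g\in\cW$ or $g_2\g\in\cW$. The inequality thus holds for all reduced words, with another constant. In particular the representation of the free group has finite, and hence trivial, kernel.
\end{proof}

\subsection{Adjusting the drift}
By Corollary \ref{moments} and Proposition \ref{potential} i), Theorem \ref{gibbs} applies to $-\varphi(f_\ell)$. Let $P(\ell)$ be its pressure and $m_\ell$ its Gibbs measure. The \emph{drift} is $v(\ell)=\int f_\ell\,dm_\ell$.

\begin{lemma}\label{drift}
The maps $P$ and $v$ are continuous on $\cB$, and $v$ takes values in $\fa_0$. Uniformly on $\cB$, one has
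$$\frac{P(\ell)}{sR}=\ip\xi{\ell_0-\ell}+O(s)+O_L(1/R),\qquad\frac{v(\ell)}R=\ell+O(s)+O_L(1/R).$$
\end{lemma}

\begin{proof}
A block may be followed by $2N-1$ or $2N$ letters, and $1\leq\sum_he^{-\varphi(a(h))}<\infty$. Proposition \ref{potential} i) thus gives
$$P(\ell)=\log N-R\varphi(\ell)+O(s\log N)+O_L(1).$$
The first estimate follows from \eqref{R}.

The second estimate requires a bound on the law of $h$ that does not depend on $N$. If $b=(g,h)$ with $h\neq1$, then every sequence may follow $b$, so that
$$m_\ell[b]=e^{-P(\ell)}\int e^{-\varphi(f(b\omega))}\varrho(b\omega)\,d\hat m(\omega).$$
Compare $b$ with $b'=(g,\mathsf h_1)$. The same words may precede $b$ and $b'$. Since $\varrho=\lim e^{-nP}\mathcal L^n1$, Proposition \ref{potential} ii) gives $\varrho(b\omega)\leq C\varrho(b'\omega)$. By Proposition \ref{potential} i), $f(b\omega)-f(b'\omega)=a(h)-a(\mathsf h_1)+O(1)$. Hence $m_\ell[b]\leq C_Le^{-\varphi(a(h))}m_\ell[b']$, and summing over the letters gives
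\begin{equation}\label{law}
\sum_gm_\ell[(g,h)]\leq C_L\,e^{-\varphi(a(h))}.
\end{equation}
By Corollary \ref{moments}, the mean of $|a(h)|$ is $O_L(1)$. Thus $v(\ell)=R\ell+O(\log N)+O_L(1)$, as desired.

By Proposition \ref{potential} iv), the transfer operator is continuous in $\ell$ for the operator norm. Its leading eigenvalue and eigenvectors are then continuous as well. This gives continuity of $P$, and of $\int_{[b]}f_\ell\,dm_\ell$ for each block $b$. Continuity of $v$ follows from \eqref{law} by dominated convergence.

It remains to show that $\ii v=v$. The words of $\cW_n$ whose last block is of the form $(g,\mathsf h_1)$ have a total measure that is positive and independent of $n$. Write such a word as $\g=\g_0\mathsf h_1$. The map $\g\mapsto\g^*=\g_0^{-1}\mathsf h_1$ is an involution of this set of words, and $a(\g^*)-\ii a(\g)$ is bounded. Since $\ii\varphi=\varphi$, equation \eqref{G} gives $m_\ell[\g^*]\asymp m_\ell[\g]$. By the ergodic theorem, $a(\g)/n$ converges to $v$ in measure. Hence $a(\g^*)/n$ converges in measure both to $v$ and to $\ii v$.
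\end{proof}

\begin{prop}\label{tuning}
If $L$, and then $N$, are large, there is $\ell\in\cB$ such that $P(\ell)=0$ and $v(\ell)$ is a positive multiple of $\ell_0$.
\end{prop}

\begin{proof}
Consider the continuous map $\Psi:\cB\to\fa_0$ given by
$$\Psi(\ell)=\frac{v(\ell)}R-\Big(\frac{\ip\xi{v(\ell)}}R+\frac{P(\ell)}{sR}\Big)\frac{\ell_0}{\ip\xi{\ell_0}}.$$
By Lemma \ref{drift}, $\Psi(\ell)=\ell-\ell_0+O(s)+O_L(1/R)$. By \eqref{ssmall}, the error is at most $\beta$ if $L$, and then $N$, are large. The map $\ell\mapsto\ell-\Psi(\ell)$ then sends $\cB$ to itself, and Brouwer's theorem provides a zero of $\Psi$.

Since $\ip\xi\Psi=-P/(sR)$, the pressure vanishes at this point. There $v(\ell)$ is a multiple of $\ell_0$, and the multiple is positive because $\varphi(f)\geq1$.
\end{proof}

\section{Counting}\label{counting}

\begin{setting}
We fix $L$, $N$ and $\ell$ as in Proposition \ref{tuning}, and write $\G$, $f$, $m$ and $v$ for the associated objects. From now on, constants may depend on all these choices.
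\end{setting}

The vector $v$ is regular and, by \eqref{centered}, $w$ is not. They are therefore linearly independent. Since $\xi=\ell_0+\beta w$, one has
\begin{equation}\label{between}
\varphi\in\cC:=\R_{>0}\,v+\R_{>0}\,w.
\end{equation}

The \emph{weight} of a word $\g$ is $W(\g)=e^{-\varphi(a(\g))}$. As the pressure vanishes, $W(\g)\asymp m[\g]$. By Proposition \ref{potential} iii), if the concatenation $\g\g'$ is admissible then
\begin{equation}\label{additive}
a(\g\g')=a(\g)+a(\g')+O(1),\qquad W(\g\g')\asymp W(\g)W(\g').
\end{equation}

The \emph{size} of a block $b=(g,h)$ is $\|b\|=\sup_{[b]}|f|$, so that $\|b\|\asymp1+\varphi(a(h))$. By Corollary \ref{moments}, one has $\sum_bm[b]\,\|b\|^{5/4}<\infty$ and $f^\perp\in L^2(m)$. Equation \eqref{variance} then gives
\begin{equation}\label{var}
\sum_{\g\in\cW_n}W(\g)\asymp1,\qquad\sum_{\g\in\cW_n}W(\g)\,\big|(a(\g)-nv)^\perp\big|^2\lesssim n.
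\end{equation}
Since $\varphi(f)\geq1$, a word with $\varphi(a(\g))\leq T$ has at most $T+O(1)$ blocks. Consequently, for $T\geq1$,
\begin{equation}\label{crude}
\#\{\g\in\cW:\varphi(a(\g))\leq T\}\lesssim Te^T.
\end{equation}

\subsection{Words with no long block}\label{nolong}

\begin{lemma}\label{short}
Given $\eps,A>0$ there is $\eps_1>0$ with the following property. Let $T$ be large and $n\leq2T$. The words $\g\in\cW_n$ that satisfy $|a(\g)-nv|\geq\eps T$, and all of whose blocks have size at most $\eps_1T$, have total weight $\lesssim T^{-A}$.
\end{lemma}

\begin{proof}
By \eqref{additive}, there is $C_0\geq1$ such that $m[\g b]\leq C_0\,m[\g]m[b]$ for all $\g$ and $b$. Choose a finite set $\mathcal A$ of blocks, containing all those of size less than $3$, such that
$$\sum_{b\notin\mathcal A}m[b]\,\|b\|^{5/4}\leq\frac\eps{16C_0}.$$
Let $f'$ be equal to $f$ on the cylinders of the blocks in $\mathcal A$, and zero elsewhere. This function is bounded and H\"older, and $n|\bar{f'}-v|\leq\eps T/8$. By \eqref{LD}, we may discard the set where $|S_nf'-n\bar{f'}|\geq\eps T/4$.

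Let $M=\eps_1T$. Set $Y(b)=\|b\|$ if $b\notin\mathcal A$ and $\|b\|\leq M$, and set $Y(b)=0$ otherwise. On what remains of the cylinders in the statement, one has $\sum_{i<n}Y(\omega_i)\geq\eps T/2$.

Let $\lambda=(\log M)/(4M)$. The function $(\log x)/x$ decreases on $[3,\infty)$, so $e^{\lambda x}\leq x^{1/4}$ for $3\leq x\leq M$. Hence $e^{\lambda x}-1\leq\lambda x^{5/4}$ in that range. The conditional expectation of $e^{\lambda Y(\omega_i)}$, given the previous blocks, is thus at most $1+\lambda\eps/16$. Markov's inequality gives
$$m\Big\{\sum_{i<n}Y(\omega_i)\geq\eps T/2\Big\}\leq e^{\lambda\eps T/8-\lambda\eps T/2}\leq M^{-\eps/(16\eps_1)}.$$
It suffices to take $\eps_1=\eps/(16A)$.
\end{proof}

\subsection{Words with a long block}
Fix a vector $u=u_1v+u_2w\in\cC$ with $\varphi(u)=1$. Given a constant $C_2$, consider the boxes
$$\mathsf B(T,\rho)=\big\{x\in\fa:|\varphi(x)-T|\leq C_2,\ |x-Tu|\leq\rho\big\}.$$
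Let $U(T,\rho)$ be the total weight of the words $\g\in\cW$ with $a(\g)\in\mathsf B(T,\rho)$.

\begin{prop}\label{box}
There are $C_2,C_3\geq1$ such that, for large $T$,
$$U(T,C_3\sqrt T)\gtrsim T^{(3-k)/2}\qquad\text{and}\qquad U(T,\rho)\lesssim\rho\,T^{1-k/2}\quad\text{if }\sqrt T\leq\rho\leq T^{4/5}.$$
\end{prop}

\begin{proof}
We begin with the lower bound. There are $\asymp T^{3/2}$ pairs of integers $n_1,n_2\geq u_1T/3$ such that $|n_1+n_2-u_1T|\leq\sqrt T$. Fix $\eps$ small and $A$ large. Say that a word $\g_i\in\cW_{n_i}$ is \emph{typical} if all its blocks have size at most $\eps T$ and
$$|a(\g_i)-n_iv|\leq\eps T,\qquad\big|(a(\g_i)-n_iv)^\perp\big|\leq A\sqrt T.$$
The first two conditions fail on a set of measure $o(1)$, by integrability of the size and by the ergodic theorem. By \eqref{var}, the third fails on a set of measure $O(A^{-2})$. Typical words thus have total weight $\gtrsim1$.

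Given typical words $\g_1$ and $\g_2$, let
$$T'=T-\varphi\big(a(\g_1)+a(\g_2)\big)=u_2\varphi(w)T+O(\eps T).$$
If $\eps$ is small then $T'\asymp T$. By Proposition \ref{tail} and Markov's inequality, the elements $h\in H_{T'}$ with $|a(h)^\perp|\leq A\sqrt T$ have total weight $\gtrsim T^{-k/2}$, provided $A$ is large.

For such an $h$, choose a letter $g$ that may follow $\g_1$. The word $\g=\g_1(g,h)\g_2$ is admissible since $h\neq1$. As $u^\perp=u_1v^\perp$, equation \eqref{additive} gives
$$\varphi\big(a(\g)-Tu\big)=O(1),\qquad\big(a(\g)-Tu\big)^\perp=O(\sqrt T).$$
Since $\varphi(w)\neq0$, it follows that $a(\g)\in\mathsf B(T,C_3\sqrt T)$ for suitable $C_2$ and $C_3$. If $\eps$ is small, $(g,h)$ is the only block of $\g$ with size greater than $\eps T$. The words so obtained are therefore pairwise distinct, and their total weight is $\gtrsim T^{3/2}T^{-k/2}$.

We turn to the upper bound. The words counted by $U(T,\rho)$ have $n\leq2T$ blocks. Since $u\notin\R v$, there is $\eps>0$ such that $\mathsf B(T,\rho)$ is at distance at least $\eps T$ from the line $\R v$. Apply Lemma \ref{short} with $A=k$. The words with no block of size greater than $\eps_1T$ then contribute $\lesssim T^{1-k}$.

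Every other word can be written as $\g=\g_1b\g_2$, where $\|b\|>\eps_1T$ and where $\g_i$ has $n_i\geq0$ blocks, with $n=n_1+n_2+1$. Once $\g_1$ and $\g_2$ are fixed, equation \eqref{additive} confines $\varphi(a(b))$ to an interval of bounded length, and $\varphi(a(b))\asymp T$. Summing over the possible blocks $b$, Proposition \ref{tail} gives
\begin{equation}\label{oneblock}
\sum_bW(b)\big(1+|a(b)^\perp|^2/T\big)\lesssim T^{-k/2}.
\end{equation}
Let $Z_i=(a(\g_i)-n_iv)^\perp$. Since $v^\perp\neq0$ and $|(a(\g)-Tu)^\perp|\leq\rho$, one has
$$|n-u_1T|\lesssim\rho+|Z_1|+|Z_2|+|a(b)^\perp|.$$
Consequently
$$W(\g)\lesssim W(\g_1)W(b)W(\g_2)\,\frac{\rho^2+|Z_1|^2+|Z_2|^2+|a(b)^\perp|^2}{\rho^2+(n-u_1T)^2}.$$
We sum first over $b$ using \eqref{oneblock}, and then over $\g_1$ and $\g_2$ using \eqref{var}. Since $\rho^2\geq T$, these words contribute
$$\lesssim\sum_{n_1\leq2T}\ \sum_n\frac{T^{-k/2}\rho^2}{\rho^2+(n-u_1T)^2}\lesssim\rho\,T^{1-k/2}.$$
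This completes the proof.
\end{proof}

\subsection{Riemannian balls and the growth indicator}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{dense} and Corollary \ref{anosov}, the group $\G$ is free, Zariski-dense and $\vt_r$-Anosov. Every $\g\in\G$ has $g_1\g\in\cW$ or $g_2\g\in\cW$. It thus suffices to estimate the number of $\g\in\cW$ with $|a(\g)|\leq t$.

Let $\delta=|\varphi|$ and $T=\delta t$. By \eqref{between}, Proposition \ref{box} applies to $u=\varphi/\delta^2$. For every $x\in\fa$ one has
\begin{equation}\label{pythagoras}
|x|^2=\varphi(x)^2/\delta^2+|x-\varphi(x)u|^2.
\end{equation}
The box $\mathsf B(T,C_3\sqrt T)$ is hence contained in the ball of radius $t+O(1)$. A word whose Cartan projection lies in this box has weight $\asymp e^{-T}$, so there are $\gtrsim T^{(3-k)/2}e^T$ such words. Since $(3-k)/2=2-r/2$, this is the lower bound.

Conversely, $|x|\leq t$ implies $\varphi(x)\leq T$. By \eqref{crude}, there are $\lesssim Te^{T-\sqrt T}$ words with $\varphi(a(\g))\leq T-\sqrt T$, and these are negligible. Let $j$ be an integer with $0\leq j\leq\sqrt T$. By \eqref{pythagoras}, the vectors with $|x|\leq t$ and $T-j-1\leq\varphi(x)\leq T-j$ belong to $\mathsf B\big(T-j,C\sqrt{(j+1)T}\big)$. The radius of this box is $O(T^{3/4})$. By Proposition \ref{box}, the number of remaining words is
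$$\lesssim\sum_{j\geq0}e^{T-j}\sqrt{(j+1)T}\;T^{1-k/2}\lesssim T^{2-r/2}e^T.$$
This is the upper bound. In particular, $\delta$ is the critical exponent of $\G$.

Finally, the Poincar\'e series at $\delta$ equals $\delta\int_0^\infty e^{-\delta t}\sN_\G(t)dt$. It is finite if and only if $2-r/2<-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Equation \eqref{crude} gives $\psi_\G\leq\varphi$. Let $u\in\cC$ with $\varphi(u)=1$. Every open cone containing $u$ contains the boxes $\mathsf B(T,C_3\sqrt T)$ for large $T$. The lower bound in Proposition \ref{box} then gives $\psi_\G(u)\geq1$. Thus $\psi_\G=\varphi$ on $\cC$. By \eqref{between}, the maximum of $\psi_\G$ on the unit sphere is attained at $\xi\in\cC$, and only there.

By Benoist \cite{Benoist1}, the limit cone of $\G$ is convex, has non-empty interior, and is the asymptotic cone of $a(\G)$; moreover $a(\G)$ stays at bounded distance from it. It contains $v$ and $w$, by the ergodic theorem for $m$ and for $\nu$. It remains to show that $v$ is an interior point.

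Let $\chi\neq0$ be a linear form that is non-negative on the limit cone. There is then $C$ such that $\chi(S_nf)\geq-C$ on $\Sigma$ for all $n$. Since $\chi$ is positive on the interior of the cone, there are $n$ and $\g\in\cW_n$ such that $\chi(S_nf)\geq C+1$ on $[\g]$. Almost every sequence contains disjoint copies of $\g$ with positive frequency, and each gap between two copies contributes at least $-C$. Hence $\chi(v)>0$. This holds for every such $\chi$, so $v$ is interior.
\end{proof}

\begin{obs}\label{gap}
One has $|a(h)|=|\kappa(h)|\geq\varphi_0(\kappa(h))/|\varphi_0|$ for all $h\in H$. The critical exponent of $H$ is therefore at most $|\varphi_0|$, which is strictly less than $|\varphi|=\delta$. The subgroup responsible for the polynomial factor thus accounts for an exponentially small proportion of the orbit.
\end{obs}

\appendix

\section{The Gaussian upper bound}\label{app}

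We prove Lemma \ref{gauss} by the usual combination of exponential tilting and Fourier smoothing.

If $\ip yF$ were cohomologous to a constant $c$ for some $y\neq0$, its periods would lie in $c\Z$. This contradicts the density assumption. The Hessian in \eqref{laplace} is thus positive definite, and Taylor's formula gives $\eps>0$ such that, for real vectors with $|y|,|\zeta|\leq\eps$,
$$\operatorname{Re}\Lambda(y+i\zeta)\leq\ip y{\bar F}+C|y|^2-c|\zeta|^2.$$

Choose an integrable function $\phi\geq0$ on $\R^q$ that is at least $1$ on the unit ball and whose Fourier transform is supported in $\{|\zeta|\leq\eps\}$. For $|y|\leq\eps$, Fourier inversion and \eqref{laplace} give
\begin{align*}
\nu\{|S_nF-x|\leq1\}&\lesssim e^{-\ip yx}\int e^{\ip y{S_nF}}\phi(S_nF-x)\,d\nu\\
&\lesssim e^{-\ip yx}\int_{|\zeta|\leq\eps}\Big|\int e^{\ip{y+i\zeta}{S_nF}}d\nu\Big|\,d\zeta\\
&\lesssim n^{-q/2}\exp\big(-\ip y{x-n\bar F}+Cn|y|^2\big).
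\end{align*}
Since $F$ is bounded, the left-hand side vanishes unless $|x-n\bar F|\lesssim n$. In that case we may take $y=c'(x-n\bar F)/n$ for a small constant $c'$, and the lemma follows. \qed

\end{document}
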